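\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\tG}{\tilde{\mathbf G}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bb}{\mathbf b}
\newcommand{\tb}{\tilde{\mathbf b}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bh}{\mathbf h}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\wb}{\overline W}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Duality, Quantum Loop Subalgebra and Eigenvectors\\
in the Superintegrable Chiral Potts Model}
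\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $Q\ne0$ and $L$ a multiple of $N$, Au-Yang and Perk found two degenerate
eigenspaces of the superintegrable $\tau_2$ model, with $2^{r-1}$ independent
eigenvectors in each, $r=(N-1)L/N$. In these spaces they built eigenvectors of
the chiral Potts transfer matrix from a loop subalgebra. Their construction
rests on basic hypergeometric identities, on an assumed product form of the
transfer matrix, and on Serre relations that they later derived from Lusztig's
higher-order relations. We give a short and unconditional proof. One use of the
binomial theorem shows how the generators behave under the Kramers--Wannier dual
of their natural grading. The Serre relations and the $\sltwo$ decomposition
follow from this, and the product form follows from a homogeneity of the
Boltzmann weights.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
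\section{Introduction}

The superintegrable case of the $N$-state chiral Potts model \cite{BPA} has an
Ising-like spectrum, reflecting the Onsager algebra generated by the two terms
of its quantum chain \cite{vGR,Davies}. In the ground state sector with spin
shift quantum number $Q$, Baxter \cite{Bax89,Bax93} obtained the eigenvalues of
the transfer matrix from the roots of the Drinfeld polynomial
\begin{equation}
P_Q(z)=\sum_{|n|\equiv Q}z^{\lfloor |n|/N\rfloor}
=\sum_{i=0}^{m}\Lambda^Q_iz^i=\Lambda^Q_m\prod_{j=1}^m(z-z_j).
\label{P}
\end{equation}
Here $n$ runs through $\{0,\dots,N-1\}^L$, $|n|=n_1+\dots+n_L$, and all
congruences are modulo $N$. We take $L$ to be a multiple of $N$ and
$1\le Q\le N-1$, so that $m=r-1$ with $r=(N-1)L/N$.

For $Q=0$ the degeneracy of the associated $\tau_2$ model comes from an
$\sltwo$ loop algebra \cite{ND,AP1}, as it does in the six-vertex model at roots
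of unity \cite{DFM}. This was used in \cite{AP2} to find chiral Potts
eigenvectors.

Au-Yang and Perk treated $Q\ne0$ in \cite{AP4}.\footnote{We write (II.$x$) and
(IV.$x$) for equation ($x$) of \cite{AP2} and of \cite{AP4}. These references
fix definitions and allow comparison. No result of those papers is used in the
proofs.} They proposed generators of a loop subalgebra, computed with them by
means of the basic hypergeometric identities of \cite{AP3}, and conjectured
their Serre relations. They assumed that the $z_j$ are distinct and that the
transfer matrix is a tensor product of $2\times2$ matrices, whose entries they
fixed from certain matrix elements and Baxter's eigenvalues. The Serre relations
were proved afterwards \cite{AP5,AP6} from the higher-order quantum Serre
relations of Lusztig. A different approach, due to Roan \cite{Roan10}, reaches
arbitrary sectors of the homogeneous model by combining functional relations,
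the Bethe Ansatz, the Onsager algebra and duality.

Here we obtain the construction of \cite{AP4} without quantum groups,
Yang--Baxter equations, functional relations or hypergeometric transformations.
We work with two gradings, which are the two Onsager generators up to
normalization. The new step is the relation (\ref{key}) between these gradings
and the loop generators. Beyond linear algebra and the representations of
$\sltwo$, we quote only the Serre presentation of the affine algebra, on which
\cite{AP4} relies as well.

We begin with the definitions and a precise statement.

\subsection{Preliminaries}

Let $\omega=e^{2\pi i/N}$. The states $|n\rangle$ of the edge variables are
orthonormal, and $\cV_s$ is the span of those with $|n|\equiv s$. Periodic
boundary conditions correspond to $\cV_0$. We put
\[
N_j=\sum_{i<j}n_i,\qquad
|n)=\omega^{\sum_jN_j}|n\rangle=\omega^{-\sum_jjn_j}|n\rangle,\qquad
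\bar n_j=N-1-n_j,
\]
and $|\Omega\rangle=|0,\dots,0\rangle$, $|\bar\Omega\rangle=|N-1,\dots,N-1\rangle$.
The binomial theorem for the Gaussian coefficients with base $\omega$ reads
\begin{equation}
(x)_s:=\prod_{i=0}^{s-1}(1-\omega^ix)
=\sum_{\nu}\qb s\nu\,\omega^{\nu(\nu-1)/2}(-x)^\nu .
\label{binom}
\end{equation}
The rule $(x)_{s+s'}=(x)_s(\omega^sx)_{s'}$ extends $(x)_s$ to all integers $s$,
and $(x)_N=1-x^N$.

\subsection{The operators of the superintegrable model}

Let $\mathbf Z_j$ multiply $|n\rangle$ by $\omega^{n_j}$, and let $\mathbf X_j$
raise $n_j$ by one modulo $N$. On $\cV_0$ the $\tau_2$ matrix is
$\tau_2|_Q=\mathbf A+\omega^{-Q}\mathbf D$, where
\begin{equation}
\begin{pmatrix}\mathbf A&*\\ *&\mathbf D\end{pmatrix}=\mathbf L_1\cdots\mathbf L_L,
\qquad
\mathbf L=\begin{pmatrix}1-\omega t\mathbf Z&-\omega t(1-\mathbf Z)\mathbf X\\
\mathbf X^{-1}(1-\mathbf Z)&\omega\mathbf Z-\omega t\end{pmatrix}.
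\label{tau}
\end{equation}

We write $\bB^{(s)}$ and $\bC^{(s)}$ for the divided powers
$\bar\bB_1^{(s)}$ and $\bar\bC_0^{(s)}$ of (IV.55). Their nonzero elements have
$\nu_j\ge0$, $|\nu|=s$ and are
\begin{equation}
\begin{aligned}
\langle n+\nu|\bB^{(s)}|n\rangle
&=\omega^{\sum_{i<j}\nu_in_j}\prod_j\omega^{-j\nu_j}\qb{n_j+\nu_j}{\nu_j},\\
\langle n|\bC^{(s)}|n+\nu\rangle
&=\omega^{\sum_{i>j}\nu_in_j}\prod_j\omega^{(j-1)\nu_j}\qb{n_j+\nu_j}{\nu_j}.
\end{aligned}
\label{BC}
\end{equation}
As divided powers they obey $\bB^{(s)}\bB^{(s')}=\qb{s+s'}{s}\bB^{(s+s')}$, so that
\begin{equation}
\bB^{(N+Q)}=\bB^{(N)}\bB^{(Q)}=\bB^{(Q)}\bB^{(N)}.
\label{div}
\end{equation}
Complex conjugation multiplies $\qb{n_j+\nu_j}{\nu_j}$ by $\omega^{-n_j\nu_j}$, whence
\begin{equation}
\langle n+\nu|\bB^{(s)}|n\rangle^*=\omega^{s(1-|n|)}\langle n|\bC^{(s)}|n+\nu\rangle .
\label{adj}
\end{equation}
In particular, the adjoint of $\bB^{(s)}:\cV_0\to\cV_s$ is $\omega^s\bC^{(s)}$.
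The generators (IV.88),
\begin{equation}
\bx^-_1=\frac{\omega^Q}{\Lambda_0^Q}\,\bC^{(Q)}\bB^{(N+Q)},\qquad
\bx^+_0=\frac{\omega^Q}{\Lambda_0^Q}\,\bC^{(N+Q)}\bB^{(Q)},
\label{x}
\end{equation}
are therefore adjoints of each other on $\cV_0$. Their counterparts for
$|\bar\Omega\rangle$ are, with $\bar Q=N-Q$,
\begin{equation}
\bar\bx^-_1=\frac{\omega^{\bar Q(\bar Q+1)}}{\Lambda_0^{\bar Q}}\,
\bB^{(N+\bar Q)}\bC^{(\bar Q)},\qquad
\bar\bx^+_0=\frac{\omega^{\bar Q(\bar Q+1)}}{\Lambda_0^{\bar Q}}\,
\bB^{(\bar Q)}\bC^{(N+\bar Q)}.
\label{xbar}
\end{equation}

A rapidity $p=(x_p,y_p,\mu_p)$ satisfies $kx_p^N=1-k'\lambda_p^{-1}$ and
$ky_p^N=1-k'\lambda_p$, where $\lambda_p=\mu_p^N$ and $k^2+k'^2=1$. We set
$t_p=x_py_p$ and $p'=(y_p,x_p,\mu_p^{-1})$. The vertical rapidities alternate
between $p$ and $p'$, the horizontal one is $q$, and $t=t_q/t_p$ in (\ref{tau}).
The weights $W=W_{pq}$ and $\wb=\wb_{p'q}$ are
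\begin{equation}
W(s)=c^s\frac{(\omega v)_s}{(\omega u)_s},\quad
\wb(s)=\frac{\omega^s}{c^s}\frac{(u)_s}{(\omega v)_s},\qquad
u=\frac{x_q}{y_p},\quad v=\frac{x_p}{y_q},\quad c=\frac{\mu_py_q}{\mu_qy_p}.
\label{W}
\end{equation}
They have period $N$ because $c^N=(1-u^N)/(1-v^N)$. The transfer matrix (II.33)
acts on $\cV_0$ by
\begin{equation}
\langle n'|\cT_Q|n\rangle=N^{-L/2}\biggl(\frac{y_p^N-x_q^N}{y_p-x_q}\biggr)^{\!L}
\sum_{a=0}^{N-1}\omega^{-Qa}\prod_{j=1}^L W(a+N'_j-N_j)\,\wb(a+N'_j-N_{j+1}).
\label{T}
\end{equation}
The matrix $\hat\cT_Q$ of the alternate rows is obtained by replacing $p$ by
$p'$ and $N'_j$ by $N'_{j+1}$.

\subsection{Statement of the result}

On $(\mathbb C^2)^{\otimes m}$, let $\bE_j^+$, $\bE_j^-$ and $\bH_j$ act on the
$j$th factor as
$E^+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$E^-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and
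$H=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Define
\begin{equation}
F(z)=k\begin{pmatrix}\lambda_p\lambda_q^{-1}(x_p^Nz-y_q^N)&y_p^N-x_q^N\\
-z(y_p^N-x_q^N)&y_p^Nz-x_q^N\end{pmatrix},\qquad
\rho_Q=\frac{N^{1-L/2}\Lambda^Q_m}{(-k)^m}.
\label{F}
\end{equation}

\begin{theorem}
\emph{(i)} On all of $\cV_0$ the Serre relations
\begin{equation}
(\ad\bx_1^-)^3\,\bx_0^+=0,\qquad(\ad\bx_0^+)^3\,\bx_1^-=0
\label{serre}
\end{equation}
hold. The two generators extend to operators $\bx_i^+$ $(i\ge0)$ and
$\bx_i^-,\bh_i$ $(i\ge1)$ with
\begin{equation}
[\bx_i^+,\bx_j^-]=\bh_{i+j},\qquad[\bh_i,\bx_j^\pm]=\mp2\bx^\pm_{i+j},\qquad
[\bx_i^\pm,\bx_j^\pm]=[\bh_i,\bh_j]=0.
\label{loop}
\end{equation}

\emph{(ii)} The roots $z_j$ are distinct and negative. The space $\cW_Q$ that
this algebra generates from $|\Omega\rangle$ has dimension $2^{r-1}$. It can be
identified with $(\mathbb C^2)^{\otimes m}$ so that
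$|\Omega\rangle=\binom01^{\otimes m}$ and
\begin{equation}
\bx_i^-=\sum_jz_j^{-i}\bE_j^+,\qquad\bx_i^+=-\sum_jz_j^{-i}\bE_j^-,\qquad
\bh_i=\sum_jz_j^{-i}\bH_j.
\label{eval}
\end{equation}
On $\cW_Q$ one has $\tau_2|_Q=(1-\omega t)^L+\omega^{-Q}(1-t)^L$.

\emph{(iii)} The space $\cW_Q$ is invariant under $\cT_Q$ and $\hat\cT_Q$, and on it
\begin{equation}
\cT_Q=\rho_Q\,x_q^Qy_p^{N-Q}\bigotimes_{j=1}^mF(z_j).
\label{prod}
\end{equation}
For each $j$ let $\eta_j=e^{\pm2\theta_j}$ be either solution of
$(\eta-k')(\eta^{-1}-k')=k^2t_p^Nz_j$. The vectors
\begin{equation}
|\mathcal X\rangle=\bigotimes_{j=1}^m\binom{\lambda_p^{-1}-k'}{\eta_j-k'},\qquad
|\mathcal Y\rangle=\bigotimes_{j=1}^m\binom{\lambda_p-k'}{\eta_j-k'}
\label{XY}
\end{equation}
do not depend on $q$, form two bases of $\cW_Q$ for generic $p$, and satisfy
\begin{equation}
\cT_Q|\mathcal X\rangle=\rho_Q\,x_q^Qy_p^{N-Q}\prod_{j=1}^m
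\biggl[\frac{k'(1-\lambda_p\eta_j)}{\lambda_p-k'}
\Bigl(1-\frac1{\eta_j\lambda_q}\Bigr)\biggr]|\mathcal Y\rangle .
\label{eig}
\end{equation}
The same formulae hold for $\hat\cT_Q$ with $p$ replaced by $p'$, which
exchanges $|\mathcal X\rangle$ and $|\mathcal Y\rangle$.

\emph{(iv)} Statements \emph{(i)--(iii)} also hold for the generators
\emph{(\ref{xbar})} and the space $\bar\cW_Q$ that they generate from
$|\bar\Omega\rangle=\binom10^{\otimes m}$, with the following changes. The $z_j$
are the roots of $P_{N-Q}$. The eigenvalue of $\tau_2|_Q$ is
$\omega^{-Q}(1-\omega t)^L+(1-t)^L$. The prefactor $\rho_Qx_q^Qy_p^{N-Q}$ becomes
$\omega^Q\rho_{N-Q}\lambda_p\lambda_q^{-1}x_p^Qy_q^{N-Q}$, the factor $\omega^Q$
being absent for $\hat\cT_Q$.
\end{theorem}

Inverting the Vandermonde matrix in (\ref{eval}) shows that $\bE_j^\pm$ and
$\bH_j$ are the operators (IV.95) and (IV.98), restricted to $\cW_Q$. The factors
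in (\ref{XY}) are proportional to the columns of the matrices $\mathcal R_j$ and
$\mathcal S_j$ in (IV.125) and (IV.124). Thus (\ref{XY}) gives the eigenvectors
of \cite{AP4}, up to normalization.

\subsection{Commutation relations with two gradings}
\label{grad}

For $\ell\in\{0,\dots,N-1\}^L$ consider the Fourier vectors
\[
|\Phi_\ell\rangle=\sum_{|n|\equiv0}\omega^{\sum_j\ell_jN_j}|n)\quad(|\ell|\equiv Q),
\qquad
|\Phi'_\ell\rangle=\sum_{|n|\equiv Q}\omega^{\sum_j\ell_jN_j}|n)\quad(|\ell|\equiv0).
\]
In either case $(N_2,\dots,N_L)$ and $(\ell_2,\dots,\ell_L)$ run once through
$\mathbb Z_N^{L-1}$, while $N_1=0$. So these are orthogonal bases of $\cV_0$ and
$\cV_Q$. On both spaces we define two hermitian operators: $\bG$ has eigenvalue
$\lfloor|n|/N\rfloor$ on $|n\rangle$, and its Kramers--Wannier dual $\tG$ has
eigenvalue $\lfloor|\ell|/N\rfloor$ on the Fourier vector with label $\ell$.
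From $|\Omega\rangle=N^{1-L}\sum_\ell|\Phi_\ell\rangle$ we get
\begin{equation}
\langle\Omega|\zeta^{\tG}|\Omega\rangle=N^{1-L}P_Q(\zeta).
\label{moment}
\end{equation}

Clearly $\bB^{(Q)}:\cV_0\to\cV_Q$ preserves $\bG$, and $\bB^{(N+Q)}$ raises it by
one. To find their effect on $\tG$, let $|n|\equiv|\ell|\equiv s\equiv Q$. By (\ref{BC}),
\[
(n|\bB^{(s)}|\Phi_\ell\rangle=\sum_{|\nu|=s}
\omega^{\sum_{i<j}[\nu_i(n_j-\nu_j)+(n_i-\nu_i)\ell_j]}\prod_i\qb{n_i}{\nu_i}.
\]
With $d_i=\sum_{j>i}(n_j-\ell_j)$, the exponent equals
$\sum_i[\ell_iN_i+\nu_id_i+\binom{\nu_i}2]-\binom s2$. Put
$\epsilon_s=(-1)^s\omega^{s(s-1)/2}$. By (\ref{binom}),
$\epsilon_s(n|\bB^{(s)}|\Phi_\ell\rangle$ is then the coefficient of $\zeta^s$ on
the left of
\begin{equation}
\prod_{i=1}^L\omega^{\ell_iN_i}(\omega^{d_i}\zeta)_{n_i}
=(1-\zeta^N)^{(|n|-|\ell|)/N}\prod_{i=1}^L\prod_{a=0}^{\ell_i-1}
\bigl(\omega^{N_i}-\omega^{\ell_1+\dots+\ell_{i-1}+a}\zeta\bigr).
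\label{tele}
\end{equation}
This identity is a telescoping product. Indeed, $d_i+n_i=d_{i-1}+\ell_i$ gives
\[
(\omega^{d_i}\zeta)_{n_i}=(\omega^{d_{i-1}}\zeta)_{\ell_i}\,
\frac{(\zeta)_{d_{i-1}}}{(\zeta)_{d_i}},
\]
and we have $d_L=0$, $d_0=|n|-|\ell|\equiv0$ and
$d_{i-1}\equiv\ell_1+\dots+\ell_{i-1}-N_i$.\footnote{A similar telescoping occurs,
after a hypergeometric transformation, in the proof of Lemma 1 of \cite{AP3}.}

The double product in (\ref{tele}) is a homogeneous polynomial of degree $|\ell|$
in $\zeta$ and the $\omega^{N_i}$, with degree at most $\ell_i$ in $\omega^{N_i}$.
Its coefficient of $\zeta^s$ is therefore $(n|f_s\rangle$, where $|f_s\rangle$ is
a combination of the $|\Phi'_{\ell'}\rangle$ with $|\ell'|=|\ell|-s$. Writing
$|\ell|=\delta N+Q$, we see that $\tG$ acts as $\delta$ on $|f_Q\rangle$ and as
$\delta-1$ on $|f_{N+Q}\rangle$. Since $\epsilon_{N+Q}=-\epsilon_Q$, the
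coefficients of $\zeta^Q$ and $\zeta^{N+Q}$ in (\ref{tele}) give
\[
\epsilon_Q\bB^{(Q)}|\Phi_\ell\rangle=|f_Q\rangle,\qquad
\epsilon_Q\bB^{(N+Q)}|\Phi_\ell\rangle=(\bG-\delta)|f_Q\rangle-|f_{N+Q}\rangle .
\]
Hence $\bB^{(Q)}$ preserves $\tG$, and $\bB^{(N+Q)}-\bB^{(Q)}(\bG-\tG)$ lowers
$\tG$ by one.

We now multiply on the left by the adjoint of $\bB^{(Q)}$, which also preserves
both gradings. The positive semidefinite operator
\[
\bK=(\omega^Q/\Lambda_0^Q)\,\bC^{(Q)}\bB^{(Q)}
\]
on $\cV_0$ commutes with $\bG$ and $\tG$, and $\bx_1^--\bK(\bG-\tG)$ lowers $\tG$
by one. Let $\cK=(\ker\bB^{(Q)})^\perp\subset\cV_0$ be the image of $\bK$. By
(\ref{div}) and (\ref{x}), both $\bx_1^-$ and $\bx_0^+$ vanish on $\cK^\perp$ and
map into $\cK$. On $\cK$ we set $\bb=\bK^{-1}\bx_1^-$ and $\tb=\bb-\bG+\tG$.
What we have shown then takes the symmetric form
\begin{equation}
[\bG,\bb]=\bb,\qquad[\tG,\tb]=-\tb,\qquad\bG-\bb=\tG-\tb=:\bY .
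\label{key}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degeneracy of $\tau_2|_Q$}
\label{sectau}

The matrix $\tau_2|_Q$ commutes with both gradings. This is its known Onsager
symmetry \cite{Roan05}, a consequence of self-duality \cite{Roan09,VOF}. We verify
it directly.

The entries $\mathbf L_{01}$ and $\mathbf L_{10}$ of (\ref{tau}) raise and lower
$n_j$, and they vanish when $n_j$ would leave $\{0,\dots,N-1\}$. They occur
equally often in each term of $\mathbf A$ and $\mathbf D$, so $\bG$ is conserved.
For $\tG$ we write
\[
\mathbf L_{\alpha\alpha'}=\sum_{\beta=0}^1g_{\alpha\beta}\,g'_{\beta\alpha'}\,
\mathbf X^{-\alpha}\mathbf Z^\beta\mathbf X^{\alpha'},\qquad
g=\begin{pmatrix}1&\omega t\\1&1\end{pmatrix},\quad
g'=\begin{pmatrix}1&-\omega t\\-1&1\end{pmatrix}.
\]
Acting on $\langle n|$, the term of $\tau_2|_Q$ with indices $\alpha_j,\beta_j$
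gives the phase $\prod_j\omega^{\beta_j(n_j+\alpha_j)}$ and changes $N_j$ to
$N_j+\alpha_1-\alpha_j$. As
$\langle n|\Phi_\ell\rangle=\omega^{\sum_j(\ell_j+1)N_j}$, the common shift by
$\alpha_1$ cancels the twist $\omega^{-Q\alpha_1}$. Using $n_j=N_{j+1}-N_j$ and
putting $\beta_0=\beta_L$, we find
\[
\tau_2|_Q|\Phi_\ell\rangle=\sum_{\{\beta_j\}}\prod_{j=1}^L
\Bigl[\sum_{\alpha=0}^1g'_{\beta_{j-1}\alpha}\,\omega^{\alpha(\beta_j-\ell_j-1)}
g_{\alpha\beta_j}\Bigr]|\Phi_{\ell'}\rangle,\qquad
\ell'_j=\ell_j+\beta_{j-1}-\beta_j .
\]
If $\ell'_j$ is $-1$ or $N$, the $j$th bracket is an off-diagonal entry of the
scalar matrix $g'g$ and vanishes. Since $|\ell'|=|\ell|$, $\tG$ is conserved too.

The diagonal entries of $\mathbf L$ show that $|\Omega\rangle$ and
$|\bar\Omega\rangle$ have the eigenvalues stated in (ii) and (iv). Every vector
obtained from either state by applying $\bG$ and $\tG$ therefore has the same
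eigenvalue as that state. We shall see that these vectors span $\cW_Q$ and
$\bar\cW_Q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum Loop Subalgebra}

In subsection \ref{drin} we show that the roots of $P_Q$ are simple. We then
deduce part (i) of the theorem from (\ref{key}) in subsection \ref{secserre}, and
part (ii) in subsection \ref{secsl}.

\subsection{Roots of the Drinfeld polynomials}
\label{drin}

The classical argument for Eulerian polynomials applies. In this subsection only,
$L\ge1$ is arbitrary, and $P_Q$ has degree $m_L=L-\lceil(L+Q)/N\rceil$. Since
$\sum_n\zeta^{|n|}=(1-\zeta^N)^L(1-\zeta)^{-L}$, we have
\[
R_L(z):=\frac{P_Q(z)}{(1-z)^L}=\sum_{i\ge0}\binom{iN+Q+L-1}{L-1}z^i,\qquad
LR_{L+1}=(L+Q)R_L+NzR_L'.
\]
So the negative zeros of $R_{L+1}$ are the critical points of
$|z|^{(L+Q)/N}R_L(z)$ on $z<0$.

Suppose that $R_L$ has $m_L$ distinct negative zeros, as is trivially true for
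$L=1$. The last function vanishes at these and at $0$. If $N\nmid L+Q$, it also
tends to zero at $-\infty$. Rolle's theorem gives $m_L$ distinct negative zeros
of $R_{L+1}$ if $N\mid L+Q$, and $m_L+1$ otherwise. In both cases this number is
$m_{L+1}$. By induction, all roots of $P_Q$ are simple and negative.

\subsection{Serre relations}
\label{secserre}

We work on $\cK$ and first show that $\bK$ commutes with $\bb$. By (\ref{key}),
the operator $\Delta=[\bK,\bb]=[\bK,\tb]$ raises $\bG$ and lowers $\tG$ by one.
Then $S=[\Delta,\Delta^\dagger]$ commutes with both gradings, so
$\tr S\bb=\tr S\tb=0$. Therefore
\[
2\tr\Delta^\dagger\Delta=\tr\Delta^\dagger[\bG-\tG,\Delta]
=\tr S(\bG-\tG)=\tr S(\bb-\tb)=0 .
\]
Thus $\Delta=0$. We have $\bx_1^-=\bK\bb$ and $\bx_0^+=\bK\bb^\dagger$, and it is
enough to prove (\ref{serre}) for $\bb$ and $\bb^\dagger$.

By (\ref{key}), $\bY$ is conjugate to each of the gradings:
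\begin{equation}
e^{-\bb}\,\bY\,e^{\bb}=\bG,\qquad e^{\tb}\,\bY\,e^{-\tb}=\tG .
\label{conj}
\end{equation}
We decompose $\bY^\dagger$ into eigenvectors of $\ad\bY$ in the two resulting
ways. The operator
$e^{\tb}\bY^\dagger e^{-\tb}=e^{\ad\tb}(\tG-\tb^\dagger)$ raises $\tG$ by at most
one, because $\tb$ lowers $\tG$. So only eigenvalues $\le1$ occur. It follows that
\[
e^{-\bb}\,\bY^\dagger e^{\bb}=\bG+\bb-e^{-\ad\bb}\,\bb^\dagger
\]
raises $\bG$ by at most one. Its part raising $\bG$ by two is
$\frac16(\ad\bb)^3\bb^\dagger$, which must therefore vanish. This and its adjoint
are the relations (\ref{serre}).\footnote{Up to normalization, the commutators of
$\bY$ and $\bY^\dagger$ with $\bG$ and $\tG$ are those of adjacent generators of
the tetrahedron algebra \cite{HT}. The argument is modelled on the description
of its modules by four flags \cite{Hartwig}.}

We now quote the Serre presentation, \cite[Theorem 9.11 and \S7.4]{Kac} for
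$A_1^{(1)}$. It states that the Lie algebra $\mathbb CE^-\oplus\zeta\,\sltwo[\zeta]$
is presented by the generators $e_0=\zeta E^+$ and $e_1=-E^-$ with the relations
$(\ad e_0)^3e_1=(\ad e_1)^3e_0=0$. Hence $e_0\mapsto\bx_1^-$, $e_1\mapsto\bx_0^+$
defines a representation. The images $\bx_i^-$, $\bx_i^+$, $\bh_i$ of
$\zeta^iE^+$, $-\zeta^iE^-$, $\zeta^iH$ satisfy (\ref{loop}). This proves (i).

\subsection{Generators of the $\sltwo$ algebras}
\label{secsl}

The kernel of $\bG$ in $\cV_0$ is spanned by $|\Omega\rangle$, and
$\bB^{(Q)}|\Omega\rangle=\sum_{|n|=Q}|n)$ has squared norm $\Lambda_0^Q$. So
$\bK|\Omega\rangle=|\Omega\rangle$. On $\cW_Q$ we thus have $\bK=1$ and
$\bb=\bx_1^-$.

Restrict the loop generators to $\cW_Q$. As $\bh_1=[\bb^\dagger,\bb]$ is
hermitian, we can write $\bb=\sum_w\bb_w$ with $[\bh_1,\bb_w]=2w\bb_w$, where the
$w$ are real and distinct and $\bb_w\ne0$. Then (\ref{loop}) gives
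\[
\bx^-_{i+1}=\sum_ww^i\bb_w,\qquad\bx_i^+=\sum_ww^i\bb_w^\dagger\qquad(i\ge0).
\]
By Vandermonde inversion the $\bb_w$ are combinations of the $\bx_i^-$, so they
commute with each other and raise $\bG$ by one. Also
\[
\sum_{w,w'}w^iw'^j(w-w')[\bb_w^\dagger,\bb_{w'}]
=[\bx^+_{i+1},\bx^-_{j+1}]-[\bx_i^+,\bx^-_{j+2}]=0\qquad(i,j\ge0),
\]
so $[\bb_w^\dagger,\bb_{w'}]=0$ for $w\ne w'$. Consequently
$[[\bb_w^\dagger,\bb_w],\bb_w]=[\bh_1,\bb_w]=2w\bb_w$, and
\[
2w\tr\bb_w^\dagger\bb_w=-\tr\bigl([\bb_w^\dagger,\bb_w]^2\bigr)<0,
\]
since a nonzero nilpotent operator is not normal. We may therefore put $z=1/w$.
The operators
\[
\bE_z^+=z\bb_w,\qquad\bE_z^-=-\bb_w^\dagger,\qquad\bH_z=z[\bb_w^\dagger,\bb_w]
\]
form mutually commuting $\sltwo$ triples, and they satisfy (\ref{eval}) with the
sums taken over these $z$.

As $|\Omega\rangle$ spans the kernel of $\bG\ge0$, it is a lowest weight vector
for each triple. The finite-dimensional module it generates is
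\[
\cW_Q=\bigotimes_z\mathrm{Sym}^{s_z}\mathbb C^2,\qquad s_z\ge1,
\]
on which $\bG=\frac12\sum_z(\bH_z+s_z)$. It remains to determine the $z$ and $s_z$.

To this end we show that $\tG$ preserves $\cW_Q$ and acts there as
\begin{equation}
e^{\bb}\Bigl(\bG+\sum_z\frac{z}{z-1}\,\bE_z^-\Bigr)e^{-\bb}
=\bG+\sum_z\frac{\bH_z-\bE_z^++z\bE_z^-}{z-1}.
\label{model}
\end{equation}
By (\ref{key}), $X=\tG$ is a hermitian solution of $[\bY,X]=\bY-X$ on $\cK$. There
is only one such solution, since the difference $X'$ of two of them has
$\tr X'^2=-\tr X'[\bY,X']=0$. Now (\ref{model}) solves the equation on $\cW_Q$, by
its left side and (\ref{conj}), and it is hermitian, by its right side. Moreover
$\bY$ and $\bY^\dagger$ preserve $\cW_Q$, so the compression of $\tG$ to the
orthogonal complement of $\cW_Q$ in $\cK$ is a hermitian solution there. The
direct sum of these two solutions must equal $\tG$, as claimed.

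Regard $\mathrm{Sym}^{s_z}\mathbb C^2$ as a subspace of
$(\mathbb C^2)^{\otimes s_z}$. Then (\ref{model}) is the sum, over all factors
$\mathbb C^2$, of the idempotents
\begin{equation}
\Pi(z)=\frac1{z-1}\begin{pmatrix}z&-1\\z&-1\end{pmatrix},
\qquad\text{for which}\quad\zeta^{\Pi(z)}=1-(1-\zeta)\Pi(z).
\label{Pi}
\end{equation}
Inserting this in (\ref{moment}) gives
\[
N^{1-L}P_Q(\zeta)=\prod_z\Bigl(\frac{z-\zeta}{z-1}\Bigr)^{s_z}.
\]
By subsection \ref{drin}, the $z$ are exactly the $m$ roots $z_j$, and every
$s_z=1$. Thus $\cW_Q=(\mathbb C^2)^{\otimes m}$ and (\ref{eval}) holds.

Finally, $|\Omega\rangle$ is a cyclic vector in $\cW_Q$ for $\tG-\kappa\bG$ when
$\kappa$ is generic. Indeed, this operator is the sum over the $m$ factors of
\begin{equation}
\Gamma_j=\Pi(z_j)-\kappa\begin{pmatrix}1&0\\0&0\end{pmatrix},
\label{Gamma}
\end{equation}
whose eigenvalues are $\frac12(1-\kappa\pm\sqrt{1-2c_j\kappa+\kappa^2})$ with
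$c_j=(z_j+1)/(z_j-1)$. The $c_j$ are distinct points of $(-1,1)$, so the square
roots have distinct branch points and are linearly independent. Hence the $2^m$
eigenvalues of the sum are distinct for generic $\kappa$. As $\binom01$ is not an
eigenvector of any $\Gamma_j$, the state $|\Omega\rangle$ has a nonzero component
along each of the $2^m$ eigenvectors, and so it is cyclic. Together with section
\ref{sectau}, this completes the proof of (ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transfer Matrix Eigenvectors}

An operator commuting with $\tG-\kappa\bG$, for generic $\kappa$, is determined on
$\cW_Q$ by its value on $|\Omega\rangle$. We apply this to the transfer matrix.
Studying the subspace generated from $|\Omega\rangle$, and looking for a product
form there, are ideas of Baxter \cite{Bax89}. The existence of a commuting
Hamiltonian is well known from the star-triangle relation. Here it follows from
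Euler's theorem on homogeneous functions.

\subsection{The commuting Hamiltonian}

Treat $u$ and $v$ as independent variables, with $c^N=\gamma:=(1-u^N)/(1-v^N)$.
For $0\le s\le N-1$, the weights (\ref{W}) satisfy
\[
\frac{1-u^N}{1-u}\,W(b+s)\wb(b)=c^s\omega^b\phi_s(\omega^b),\qquad
\phi_s(\xi)=(\omega v\xi)_s\,(\omega^{s+1}u\xi)_{N-1-s}.
\]
The polynomial $\phi_s$ has degree $N-1$, and its coefficient of $\xi^i$ is
homogeneous of degree $i$ in $(u,v)$.

Put $b_j=a+N'_j-N_{j+1}$ in (\ref{T}). We can pair each $\wb(b_j)$ with the $j$th
factor $W$, which is $W(b_j+n_j)$, or with the cyclically next one, which is
$W(b_j+n'_j)$. The phase $\prod_j\omega^{b_j}$ disappears in the basis $|n)$. For
$T=N^{L/2}y_p^{-rN}\cT_Q$ we thus obtain
\begin{equation}
T=T_1\gamma^{\bG}=\gamma^{\bG}T_2,
\label{two}
\end{equation}
where
\[
(n'|T_1|n)=\sum_a\omega^{-Qa}\prod_j\phi_{n_j}(\omega^{b_j}),\qquad
(n'|T_2|n)=\sum_a\omega^{-Qa}\prod_j\phi_{n'_j}(\omega^{b_j}).
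\]

Expand these products in monomials $\prod_j\omega^{\ell_jb_j}$. The sum over $a$
keeps those with $|\ell|\equiv Q$. In $T_1$ such a term depends on $n'$ only through
$(n'|\Phi_\ell\rangle$. In $T_2$ it depends on $n$ only through
$\langle\Phi_{\ell'}|n)$, with $\ell'$ a cyclic shift of $\ell$. In both cases it
is homogeneous of degree $|\ell|$ in $(u,v)$. Therefore
\[
\partial T_1=\tG T_1,\qquad\partial T_2=T_2\tG,\qquad
\partial=N^{-1}(u\partial_u+v\partial_v-Q).
\]
Applying $\partial$ to (\ref{two}) gives $\tG T+\kappa T\bG=T\tG+\kappa\bG T$, that is,
\begin{equation}
[T,\tG-\kappa\bG]=0,\qquad
\kappa=\frac{u\partial_u\gamma+v\partial_v\gamma}{N\gamma}
=\frac1{1-v^N}-\frac1{1-u^N}.
\label{comm}
\end{equation}
Since $\phi_0(\xi)=\sum_{i<N}(u\xi)^i$, the same expansion gives
\begin{equation}
T|\Omega\rangle=N\sum_{|\ell|\equiv Q}u^{|\ell|}|\Phi_\ell\rangle
=N^Lu^Q\,u^{N\tG}|\Omega\rangle .
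\label{TO}
\end{equation}
Replacing $N'_j$ by $N'_{j+1}$ only shifts labels cyclically in this derivation.
So (\ref{comm}) and (\ref{TO}) also hold for $\hat\cT_Q$, with $p'$ in place of $p$.

\subsection{Eigenvectors in the sector of $|\Omega\rangle$}

We claim that on $\cW_Q$
\begin{equation}
T=N^Lu^Q\bigotimes_{j=1}^m\bigl[1-(1-u^N)\Gamma_j\bigr].
\label{Tprod}
\end{equation}
Both sides commute with $\tG-\kappa\bG$. They agree on $|\Omega\rangle$, by
(\ref{Pi}), (\ref{Gamma}) and (\ref{TO}). For generic $(u,v)$ this vector is cyclic,
so they agree on all of $\cW_Q$. The general case follows by continuity. In
particular, $T$ preserves $\cW_Q$.

Using $(1-u^N)\kappa=\gamma-1$, we find
\[
1-(1-u^N)\Gamma_j=\frac1{z_j-1}
\begin{pmatrix}\gamma(v^Nz_j-1)&1-u^N\\-z_j(1-u^N)&z_j-u^N\end{pmatrix}
=\frac{F(z_j)}{ky_p^N(z_j-1)} .
\]
As $\Lambda^Q_m\prod_j(1-z_j)=P_Q(1)=N^{L-1}$, equation (\ref{Tprod}) is
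(\ref{prod}). The same argument applies to $\hat\cT_Q$.

What remains is a $2\times2$ calculation. On the rapidity curve,
\[
F(z)=\begin{pmatrix}k'\lambda_p&-k'\lambda_p\\k'\lambda_pz&z-1-k'\lambda_pz\end{pmatrix}
+\frac1{\lambda_q}\begin{pmatrix}\lambda_pz-\lambda_p-k'z&k'\\-k'z&k'\end{pmatrix},
\]
and the equation for $\eta$ can be written in the two forms
\[
z=\frac{(\eta-k')(\eta^{-1}-k')}{(\lambda_p-k')(\lambda_p^{-1}-k')},\qquad
z-1=\chi_p\,\frac{\lambda_p^{-1}-\eta^{-1}}{\lambda_p^{-1}-k'},\qquad
\text{where}\quad\chi_p=\frac{k'(1-\lambda_p\eta)}{\lambda_p-k'} .
\]
Substituting these, we see that the two matrices in $F(z)$ send
$(\lambda_p^{-1}-k',\eta-k')^{\mathrm T}$ to $\chi_p$ and $-\chi_p/\eta$ times
$(\lambda_p-k',\eta-k')^{\mathrm T}$, respectively. This gives (\ref{eig}). The
two choices of $\eta_j$ give independent vectors in $\mathbb C^2$ whenever
$t_p\ne0$ and $\eta_j\ne\pm1$. This proves (iii).

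Since $\chi_p\chi_{p'}=k'(1-z)\eta$, a rescaling of $|\mathcal Y\rangle$ that does
not depend on $q$ brings the eigenvalues of both $\cT_Q$ and $\hat\cT_Q$ to
Baxter's form\footnote{The constants (IV.112) differ from ours by powers of $t_p$,
and (IV.158) does not display the factor $\lambda_q^{-1}$ of part (iv). Our
prefactors agree with the diagonal elements (II.39) and (II.41). These scalars do
not affect the eigenvectors.}
\[
x_q^Q\Bigl[Nt_p^{N-Q}\Lambda_m^Q(k'/k^2)^m\Bigr]^{1/2}
\prod_{j=1}^m\bigl(e^{\pm\theta_j}-\lambda_q^{-1}e^{\mp\theta_j}\bigr).
\]

\subsection{Eigenvectors in the sector of $|\bar\Omega\rangle$}

This sector is the image of $\cW_{\bar Q}$ under the unitary map
$\bJ|n)=|\bar n\rangle$, a variant of the spin inversion in \cite{Roan10}. We
follow each ingredient through $\bJ$, adding a subscript for the charge where needed.

Under $n\to\bar n$ the partial sum $N_j$ becomes $1-j-N_j$ modulo $N$. So
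$\bJ|\Phi_\ell\rangle$ is a multiple of $|\Phi_{\bar\ell}\rangle$, and on $\cV_0$
\begin{equation}
\bJ\bG\bJ^{-1}=r-\bG,\qquad\bJ\tG_{\bar Q}\bJ^{-1}=m-\tG_Q .
\label{JG}
\end{equation}
Next we insert the elementary identity
$\qb{N-1-i}{j}=(-1)^j\omega^{-ij-j(j+1)/2}\qb{i+j}{j}$ in (\ref{BC}). This gives
$\bC^{(s)}\bJ=(-1)^s\omega^{-s(s+1)/2}\bJ\bB^{(s)}$ on $\cV_0$. The phase changes
sign under $s\to s+N$, so (\ref{adj}) yields
\[
\bar\bx_0^+=-\bJ\bx^-_{1,\bar Q}\bJ^{-1},\qquad
\bar\bx_1^-=-\bJ\bx^+_{0,\bar Q}\bJ^{-1}.
\]
Hence (i) holds for the barred generators, and $\bar\cW_Q=\bJ\cW_{\bar Q}$. With
$z_j$ now the roots of $P_{\bar Q}$, equation (\ref{eval}) holds for the triples
\begin{equation}
\bar\bE_j^+=z_j\bJ\bE_j^-\bJ^{-1},\qquad
\bar\bE_j^-=z_j^{-1}\bJ\bE_j^+\bJ^{-1},\qquad
\bar\bH_j=-\bJ\bH_j\bJ^{-1},
\label{Ebar}
\end{equation}
for which $|\bar\Omega\rangle$ is the highest weight vector. By (\ref{JG}), $\bG$
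and $\tG_Q$ generate $\bar\cW_Q$ from $|\bar\Omega\rangle$. Section \ref{sectau}
then gives the eigenvalue of $\tau_2|_Q$.

For the transfer matrix, let a circle denote the substitution $(p,q)\to(p',q')$,
which sends $(u,v,c)$ to $(1/v,1/u,u/(cv))$. Comparing the ratios of consecutive
values in (\ref{W}), we get
\[
W(-1-s)=\frac{\mu_q}{\mu_p}\,\frac{y_p-x_q}{y_q-x_p}\,W^\circ(s),\qquad
\wb(-s)=\omega^{-s}\,\wb{}^\circ(s).
\]
We insert these in $\langle\bar n'|\cT_Q|\bar n\rangle$ after changing $a$ to
$-1-a$. With $\lambda_q(y_p^N-x_q^N)=\lambda_p(y_q^N-x_p^N)$, the result is
\[
\bJ^{-1}\cT_Q\bJ=\omega^Q(\lambda_p/\lambda_q)^r\,\cT^\circ_{\bar Q}.
\]
For $\hat\cT_Q$ one changes $a$ to $-a$ instead, and no factor $\omega^Q$ appears.

Now apply (\ref{prod}) to $\cT^\circ_{\bar Q}$. By (\ref{F}), the matrix
$(\lambda_p/\lambda_q)F^\circ(z)$ is $F(z)$ with the diagonal entries exchanged
and the off-diagonal entries negated. The change of generators (\ref{Ebar}) undoes
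exactly this, since it reverses the signs of $H$ and of $E^+-zE^-$. Of the $r=m+1$
factors $\lambda_p/\lambda_q$, one is left over for the prefactor. Thus
(\ref{prod}), and with it (\ref{eig}), holds on $\bar\cW_Q$ in the form stated in
(iv). The proof of the theorem is complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Outlook}

The telescoping product (\ref{tele}) leads to the relations (\ref{key}), and these
imply the Serre relations for all periodic states. The Drinfeld polynomial enters
only through the count (\ref{moment}), which fixes both the evaluation parameters
and the dimension $2^{r-1}$. The transfer matrix is then determined by its value
on one cyclic vector. The Serre relations, the simplicity of the roots and the
product form, all assumed in \cite{AP4}, are thereby proved, and Baxter's
eigenvalues come out as a consequence.

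Calculations on small systems reported in \cite{AP4} also indicate that the two
eigenspaces of $\tau_2|_Q$ contain nothing beyond $\cW_Q$ and $\bar\cW_Q$. We have
neither proved nor used that observation, since we showed directly that these
spaces are invariant under the transfer matrices.

The relations (\ref{key}) hold on the whole image of $\bK$, and (\ref{comm}) holds
on all of $\cV_0$. They may therefore be useful in other sectors too, where one
would need analogues of (\ref{moment}) and (\ref{TO}) for Bethe vectors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{00}

\bibitem{BPA} Baxter R J, Perk J H H and Au-Yang H 1988
New solutions of the star-triangle relations for the chiral Potts model
\textit{Phys. Lett.} A \textbf{128} 138--42

\bibitem{vGR} von Gehlen G and Rittenberg V 1985
$Z_n$-symmetric quantum chains with an infinite set of conserved charges and
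$Z_n$ zero modes \textit{Nucl. Phys.} B \textbf{257} 351--70

\bibitem{Davies} Davies B 1990 Onsager's algebra and superintegrability
\textit{J. Phys. A: Math. Gen.} \textbf{23} 2245--61

\bibitem{Bax89} Baxter R J 1989 Superintegrable chiral Potts model: thermodynamic
properties, an ``inverse'' model, and a simple associated Hamiltonian
\textit{J. Stat. Phys.} \textbf{57} 1--39

\bibitem{Bax93} Baxter R J 1993 Chiral Potts model with skewed boundary conditions
\textit{J. Stat. Phys.} \textbf{73} 461--95

\bibitem{ND} Nishino A and Deguchi T 2006 The $L(\sltwo)$ symmetry of the
Bazhanov--Stroganov model associated with the superintegrable chiral Potts model
\textit{Phys. Lett.} A \textbf{356} 366--70 (arXiv:cond-mat/0605551)

\bibitem{AP1} Au-Yang H and Perk J H H 2008 Eigenvectors in the superintegrable
model I: $\sltwo$ generators \textit{J. Phys. A: Math. Theor.} \textbf{41} 275201
(arXiv:0710.5257)

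\bibitem{DFM} Deguchi T, Fabricius K and McCoy B M 2001 The $sl_2$ loop algebra
symmetry of the six-vertex model at roots of unity
\textit{J. Stat. Phys.} \textbf{102} 701--36 (arXiv:cond-mat/9912141)

\bibitem{AP2} Au-Yang H and Perk J H H 2009 Eigenvectors in the superintegrable
model II: ground state sector \textit{J. Phys. A: Math. Theor.} \textbf{42} 375208
(arXiv:0803.3029)

\bibitem{AP4} Au-Yang H and Perk J H H 2011 Quantum loop subalgebra and
eigenvectors of the superintegrable chiral Potts transfer matrices
\textit{J. Phys. A: Math. Theor.} \textbf{44} 025205 (arXiv:0907.0362)

\bibitem{AP3} Au-Yang H and Perk J H H 2010 Identities in the superintegrable
chiral Potts model \textit{J. Phys. A: Math. Theor.} \textbf{43} 025203
(arXiv:0906.3153)

\bibitem{AP5} Au-Yang H and Perk J H H 2012 Serre relations in the superintegrable
model \textit{Preprint} arXiv:1210.5803

\bibitem{AP6} Au-Yang H and Perk J H H 2015 CSOS models descending from chiral
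Potts models: degeneracy of the eigenspace and loop algebra
\textit{Preprint} arXiv:1511.08523

\bibitem{Roan10} Roan S S 2010 Eigenvectors of an arbitrary Onsager sector in
superintegrable $\tau^{(2)}$-model and chiral Potts model
\textit{Preprint} arXiv:1003.3621

\bibitem{Roan05} Roan S S 2005 The Onsager algebra symmetry of
$\tau^{(j)}$-matrices in the superintegrable chiral Potts model
\textit{J. Stat. Mech.} P09007

\bibitem{Roan09} Roan S S 2009 Duality and symmetry in chiral Potts model
\textit{Preprint} arXiv:0905.1924

\bibitem{VOF} Vernier E, O'Brien E and Fendley P 2018 Onsager symmetries in
$U(1)$-invariant clock models \textit{Preprint} arXiv:1812.09091

\bibitem{HT} Hartwig B and Terwilliger P 2007 The tetrahedron algebra, the Onsager
algebra, and the $\sltwo$ loop algebra \textit{J. Algebra} \textbf{308} 840--63
(arXiv:math-ph/0511004)

\bibitem{Hartwig} Hartwig B 2007 The tetrahedron algebra and its
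finite-dimensional irreducible modules \textit{Linear Algebra Appl.} \textbf{422}
219--35 (arXiv:math/0606197)

\bibitem{Kac} Kac V G 1990 \textit{Infinite Dimensional Lie Algebras} 3rd edn
(Cambridge: Cambridge University Press)

\end{thebibliography}
\end{document}
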